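# The critical exponent for the degree of Sobolev and Orlicz–Sobolev maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein and Hajłasz decided when the degree is continuous in Orlicz–Sobolev spaces slightly larger than $W^{1,n}$. We solve the problem for every Young function and every closed oriented target $N$. The answer depends on one integer $\kappa(N)$, determined by the Postnikov tower of $N$. We compute it in dimensions at most four and classify the targets for which the previously known exponent $n-1$ is optimal. We also prove that $|\deg f|\le C\|Df\|_{L^{n-1}}^n$ holds exactly when the universal cover of $N$ is not a rational homology sphere.

## 1. Introduction

Throughout, $M$ and $N\subset\mathbb R^\nu$ are closed connected smooth Riemannian manifolds, and $n=\dim M\ge2$. Whenever the degree is discussed, both are oriented and $n$-dimensional. The universal cover of $N$ is $\widetilde N$.

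A *Young function* is a convex, strictly increasing function $P:[0,\infty)\to[0,\infty)$ with $P(0)=0$. Put
$$\|g\|_P=\inf\Big\{a>0:\int P(|g|/a)\le1\Big\}.$$
The space $W^{1,P}(M,N)$ consists of the maps $u\in W^{1,1}(M,N)$ with $\|Du\|_P<\infty$. Its metric is $\|u-v\|_{L^1}+\|Du-Dv\|_P$. The closure of the smooth maps is denoted by $H^{1,P}(M,N)$.

### Previous results

Building on [GISS, HIMO], Goldstein and Hajłasz proved the following.

**Theorem [GH].** *Suppose that $P$ is doubling, $P(t)=o(t^n)$, $t^{-\alpha}P(t)$ is nondecreasing for some $\alpha>n-1$, and $\int_1^\infty P(t)t^{-n-1}dt=\infty$. Then the degree extends continuously to $W^{1,P}(M,N)$ if and only if $\widetilde N$ is not a rational homology sphere. The same criterion holds for $H^{1,p}(M,N)$ when $n-1\le p<n$.*

To my knowledge, this is the best general criterion available. Later work concerns density of smooth maps [CC, BPV, ADP] and maps of finite distortion [GH2]. For $P(t)=t^p$, White [W1, W2], Brezis–Li [BL] and Hang–Lin [HL] reduce such questions to homotopy on skeleta of $M$. Their results do not say which skeleton determines the degree.

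### New results

For $k\ge1$, let $q_k:N\to N_k$ be the $k$-th Postnikov stage. Thus $q_k$ is an isomorphism on $\pi_i$ for $i\le k$, and $\pi_i(N_k)=0$ for $i>k$. Form the homotopy fibre product
$$Z_k=\{(x,\gamma,y):x,y\in N,\ \gamma\text{ is a path in }N_k\text{ from }q_k(x)\text{ to }q_k(y)\},$$
with projections $p_1,p_2:Z_k\to N$. Let $\omega\in H^n(N;\mathbb Q)$ be the orientation class, and define
$$\kappa(N)=\min\{k\ge1:\ p_1^*\omega=p_2^*\omega\text{ in }H^n(Z_k;\mathbb Q)\}.$$
We shall see that $\kappa(N)\le n$. Consider the conditions
$$
(A_k)\ \ \liminf_{t\to\infty}\frac{P(t)}{t^k}>0,\qquad
(B_k)\ \ \int_1^\infty\frac{P(t)}{t^{k+2}}\,dt=\infty,\qquad
(C_k)\ \ \lim_{t\to\infty}\frac{P(t)}{t^k}=\infty.
$$

Call a homotopy invariant $I$ *weakly continuous in $W^{1,P}$* if $I(f_j)$ is eventually constant whenever the smooth maps $f_j$ are bounded in $W^{1,P}$ and converge in $L^1$.

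**Theorem 1.** *Let $P$ be any Young function, and let $\kappa=\kappa(N)$.*

**(a)** *The degree extends continuously to $H^{1,P}(M,N)$ for every $M$ if and only if $(A_\kappa)$ holds.*

**(b)** *It extends to a continuous integer-valued function on $W^{1,P}(M,N)$ for every $M$ if and only if $(A_\kappa)$ holds and, when $\kappa<n$, $(B_\kappa)$ holds.*

**(c)** *It is weakly continuous in $W^{1,P}(M,N)$ for every $M$ if and only if $(C_\kappa)$ holds.*

For $P(t)=t^p$, the three conditions are $p\ge\kappa$, $p\ge\min(\kappa+1,n)$ and $p>\kappa$. The extension in (a) is unique. In (b), smooth maps need not be dense, and uniqueness is asserted only on their closure.

**Theorem 2.**

**(a)** *If $q_{k*}[N]\ne0$ in $H_n(N_k;\mathbb Q)$, then $\kappa(N)\le k$. The converse holds when $n\le2k+2$.*

**(b)** *This range is sharp. For every $k\ge1$ there is a manifold $N$ of dimension $2k+3$ with $q_{k*}[N]=0$ and $\kappa(N)=1$.*

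**(c)** *$\kappa(N)=n$ if and only if $\widetilde N$ is a rational homology sphere.*

**(d)** *For $n\ge3$, $\kappa(N)=n-1$ if and only if $\pi_1(N)$ is infinite and virtually free, and $H_j(\widetilde N;\mathbb Q)=0$ for $2\le j\le n-2$.*

Part (c) restates the topological content of [GH]. For $n\ge3$ and every target not covered by (c) or (d), the exponent $n-1$ of [GH] drops to $n-2$ or less. Every value $1\le\kappa\le n$ occurs, and $\kappa(\mathbb{CP}^m)=2$ for all $m$ (Section 4).

Theorem 2, together with [GH, Proposition 2.6] for the case of $S^4$, settles the low dimensions:

- For $n=2$, $\kappa=2$ for the sphere and $\kappa=1$ otherwise.
- For $n=3$, $\kappa=3$ if $\pi_1$ is finite, $\kappa=2$ if $\pi_1$ is infinite and virtually free, and $\kappa=1$ otherwise.
- For $n=4$, $\kappa=4$ if $N$ is homeomorphic to $S^4$, and $\kappa=3$ if $\pi_1$ is infinite and virtually free and $\pi_2\otimes\mathbb Q=0$. If $[N]$ has nonzero image in $H_4(\pi_1;\mathbb Q)$, then $\kappa=1$. In all other cases $\kappa=2$.

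The condition of [GH] also has a quantitative form.

**Theorem 3.** *There is a constant $C=C(M,N)$ such that*
$$|\deg f|\le C\Big(\int_M|Df|^{n-1}\Big)^{n/(n-1)}\qquad\text{for all }f\in C^\infty(M,N)$$
*if and only if $\widetilde N$ is not a rational homology sphere. Neither exponent can be lowered in general.*

The analytic part of Theorem 1 holds for each fixed $M$ and for every homotopy invariant, including the homotopy class itself. Fix a smooth triangulation of $M$, with skeleta $M^k$. Write $f\sim_kg$ if $f|_{M^k}$ and $g|_{M^k}$ are homotopic. Let $I$ be a function from $[M,N]$ to a discrete set. Its *level* is the least $k\ge0$ such that $f\sim_kg$ implies $I(f)=I(g)$. The level is at most $n$, and it is zero exactly when $I$ is constant.

**Theorem 4.** *Let $N$ have any dimension, let $I$ have level $k\ge1$, and let $P$ be any Young function.*

**(a)** *$I$ extends continuously to $H^{1,P}(M,N)$ if and only if $(A_k)$ holds.*

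**(b)** *$I$ extends continuously to $W^{1,P}(M,N)$ if and only if $(A_k)$ holds and, when $k<n$, $(B_k)$ holds.*

**(c)** *$I$ is weakly continuous in $W^{1,P}(M,N)$ if and only if $(C_k)$ holds.*

For powers $P(t)=t^p$, Theorem 4 is essentially contained in [W1, W2, HL]. Its new content is the exact criteria for arbitrary Young functions, with no doubling or growth assumption. The proof uses translated and dual skeleta as in those papers, and averaging as in [SU, BN].

## 2. Sufficiency in Theorem 4

Embed $M$ isometrically in $\mathbb R^m$. Choose $r_0\in(0,1)$ so that the nearest point projection $\pi$ onto $M$ is a smooth submersion near the closure of the $2r_0$-neighbourhood $\Omega$ of $M$. Then
$$\int_\Omega h\circ\pi\le C\int_Mh\qquad(h\ge0).\tag{1}$$
Put $\mathbb B=B(0,r_0)\subset\mathbb R^m$. Choose $\delta>0$ so that the nearest point projection $\Pi$ onto $N$ is smooth on the closed $2\delta$-neighbourhood of $N$.

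For $u\in W^{1,k}(M,N)$, put $\bar u=u\circ\pi$. For $x\in M+\mathbb B$ and $0<r\le r_0$, let $u_r(x)$ be the mean of $\bar u$ over $B(x,r)$. Call this ball *bad* if the mean of $|\bar u-u_r(x)|$ over it exceeds $\delta$.

If the ball is not bad, then $\operatorname{dist}(u_r(x),N)\le\delta$. If it is bad, Poincaré's inequality gives
$$\frac1{|B(x,r)|}\int_{B(x,r)}|D\bar u|\ge\frac{2c_0}{r}\tag{2}$$
for a fixed $c_0>0$. Hölder's inequality then gives
$$r^{m-k}\le C\int_{B(x,r)}|D\bar u|^k.\tag{3}$$

Let $G_R(u)$ be the set of $y\in\mathbb B$ such that no ball $B(x+y,r)$ with $x\in M^k$ and $r\le R$ is bad. This set is relatively closed and increases as $R$ decreases. For $y\in G_R(u)$, define
$$\theta_u(y)=\big[x\mapsto\Pi(u_r(x+y))\big]\in[M^k,N],\qquad0<r\le R.$$
By continuity, this class is independent of $r$ and is locally constant in $y\in G_R(u)$. For smooth $f$, letting $r\to0$ and using the homotopy $f(\pi(x+ty))$ gives
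$$\theta_f(y)=[f|_{M^k}]\qquad\text{for all }y\in\mathbb B.\tag{4}$$

**Lemma 5.** *Let $\mathcal F\subset W^{1,k}(M,N)$, and suppose that $\{|Du|^k:u\in\mathcal F\}$ is equi-integrable. Then $|\mathbb B\setminus G_R(u)|\to0$ as $R\to0$, uniformly on $\mathcal F$. Moreover, there is $\eta>0$ such that $\theta_u=\theta_v$ on a set of positive measure whenever $u,v\in\mathcal F$ and $\|u-v\|_{L^1}<\eta$.*

*Proof.* By (1), the functions $|D\bar u|^k$ are equi-integrable on $\Omega$, and in particular bounded in $L^1$. Vitali's covering lemma gives disjoint bad balls $B_i$, with radii $r_i\le R$, such that the balls $5B_i$ cover all bad balls of radius at most $R$. Put $S=\bigcup B_i$. By (3),
$$\sum r_i^{m-k}\le C\int_S|D\bar u|^k\le C,\qquad |S|\le CR^k\sum r_i^{m-k}\le CR^k.$$
Equi-integrability therefore shows that $\sum r_i^{m-k}\to0$ uniformly as $R\to0$.

The $r$-neighbourhood of $M^k$ has volume $O(r^{m-k})$. Since $\mathbb B\setminus G_R(u)\subset\bigcup_i(5B_i-M^k)$, the first assertion follows.

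Fix $R$ with $|G_R(u)|>|\mathbb B|/2$ for all $u\in\mathcal F$. If $\|u-v\|_{L^1}$ is small enough, then $|u_R-v_R|\le\delta$ everywhere. For $y\in G_R(u)\cap G_R(v)$, projecting the linear homotopy between $u_R(\cdot+y)$ and $v_R(\cdot+y)$ gives $\theta_u(y)=\theta_v(y)$. ∎

In particular, for each $u\in W^{1,k}(M,N)$, the function $\theta_u$ is defined almost everywhere, measurable and countably valued.

**Lemma 6.** *If $(A_k)$ and $(B_k)$ hold, then $\theta_u$ is almost everywhere constant for every $u\in W^{1,P}(M,N)$.*

*Proof.* By $(A_k)$, $u\in W^{1,k}$. Put $g=|D\bar u|$ and $\phi(\lambda)=\int_\Omega(g-\lambda)_+$. We first prove the following variant of [HIMO, Proposition 4.7]:
$$\liminf_{\lambda\to\infty}\lambda^k\phi(\lambda)=0.\tag{5}$$

After replacing $P(t)$ by $P(t/a)$, we may assume $\int_\Omega P(g)<\infty$. By convexity,
$$P(t)=P'(0+)t+\int_{(0,\infty)}(t-\lambda)_+\,d\mu(\lambda),$$
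where $\mu$ is a nonnegative measure that is finite on bounded sets. Since
$$\int_1^\infty(t-\lambda)_+t^{-k-2}\,dt\le\min(1,\lambda^{-k}),$$
condition $(B_k)$ forces $\int_\Lambda^\infty\lambda^{-k}d\mu=\infty$ for every $\Lambda>0$. On the other hand, $\int\phi\,d\mu\le\int_\Omega P(g)<\infty$. This proves (5).

Let $r=c_0/\lambda$ with $\lambda$ large. By (2), the integral of $(g-\lambda)_+$ over a bad ball of radius $r$ is at least $cr^{m-1}$. Take a maximal disjoint family of such balls. It shows that the set $E_r$ of centres of bad balls of radius $r$ is covered by at most $Cr^{1-m}\phi(\lambda)$ balls of radius $2r$.

Fix $z\in\mathbb R^m$ with $|z|<2r_0$. The set $M^k+[0,z]$ is covered by $Cr^{-k-1}$ balls of radius $r$. Hence $Y_r=E_r-(M^k+[0,z])$ satisfies
$$|Y_r|\le Cr^{-k}\phi(\lambda)\le C\lambda^k\phi(\lambda).$$
If $y,y+z\in G_r(u)$ and $y\notin Y_r$, the homotopy $\Pi(u_r(x+y+tz))$ shows that $\theta_u(y)=\theta_u(y+z)$. Thus this equality fails on a subset of $\mathbb B\cap(\mathbb B-z)$ of measure at most
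$$2|\mathbb B\setminus G_r(u)|+C\lambda^k\phi(\lambda).$$
By (5) and Lemma 5, that subset is null. Since $z$ was arbitrary, Fubini's theorem completes the proof. ∎

We can now prove the three sufficiency statements.

**(a)** Condition $(A_k)$ gives a continuous inclusion $W^{1,P}\subset W^{1,k}$. If smooth maps $f_j$ converge in $W^{1,P}$, the functions $|Df_j|^k$ are therefore equi-integrable. By Lemma 5 and (4), $I(f_j)$ is eventually constant. It follows that each $u\in H^{1,P}$ has a neighbourhood in which all smooth maps have the same invariant. This defines the continuous extension.

**(b)** If $k=n$, then $W^{1,P}\subset W^{1,n}=H^{1,n}$ by [SU], and we apply (a) to $t^n$.

If $k<n$, let $\theta(u)$ be the constant given by Lemma 6. Applying Lemma 5 to a convergent sequence together with its limit shows that $\theta$ is locally constant on $W^{1,P}(M,N)$. If $\theta(u)=[f|_{M^k}]$ for some continuous $f:M\to N$, put $I(u)=I(f)$. This is unambiguous because $I$ has level $k$. Give $I$ one fixed value on all remaining maps. The resulting extension is a function of $\theta$, so it is continuous.

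**(c)** Under $(C_k)$, boundedness in $W^{1,P}$ implies equi-integrability of $|Df_j|^k$. Apply Lemma 5 and (4). ∎

## 3. Necessity in Theorem 4

By the definition of level, there are maps $f\sim_{k-1}g$ with $I(f)\ne I(g)$. By homotopy extension and smoothing, we may assume that they are smooth and agree near $M^{k-1}$. We identify $M$ with a Euclidean polyhedron through its triangulation, which is bi-Lipschitz.

We use two standard constructions.

*Smoothing.* Suppose that a locally Lipschitz map $F$ from a Riemannian manifold into $N$ satisfies $|DF|\le w$, with $w$ positive and continuous. Suppose also that $F$ is smooth near a closed set. Then $F$ is homotopic to a smooth map that agrees with it on that set and has derivative at most $Cw$. To obtain it, mollify in charts at sufficiently small scales, patch with a partition of unity, and apply $\Pi$.

*Retraction.* Let $Y$ be a finite complex of convex polytopes, and let $A$ be a subcomplex. Subdivide $Y$ barycentrically, using an arbitrary interior point of each cell as its barycentre. Let $L$ be the union of the new simplices having no vertex in $A$. In the new barycentric coordinates $x_v$, put
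$$\tau(x)=\sum_{v\in A}x_v,\qquad \rho(x)=\frac1{\tau(x)}\sum_{v\in A}x_vv.$$
Then $L=\{\tau=0\}$, and $\rho:Y\setminus L\to A$ is a retraction. The segment $[x,\rho(x)]$ lies in a simplex, and
$$\operatorname{dist}(x,L)\le C\tau(x),\qquad |D\rho|\le C/\tau.\tag{6}$$
The simplices of $L$ correspond to chains of cells not contained in $A$.

### Concentration

Take $Y=M$ and $A=M^{k-1}$, so that $\dim L\le n-k$. For $0<\varepsilon<1/4$, put
$$\chi(s)=(1-|s-2|)_+,\qquad \Phi_\varepsilon(x)=x+\chi(\tau(x)/\varepsilon)\,(\rho(x)-x),$$
with $\Phi_\varepsilon(x)=x$ on $L$. Define
$$v_\varepsilon=\begin{cases}g\circ\Phi_\varepsilon&\text{on }\{\tau\le2\varepsilon\},\\ f\circ\Phi_\varepsilon&\text{on }\{\tau\ge2\varepsilon\}.\end{cases}$$
The definitions agree on $\{\tau=2\varepsilon\}$, because there $\Phi_\varepsilon=\rho$, and $f\rho=g\rho$.

On $\{\tau\ge2\varepsilon\}$, the linear homotopy from $\Phi_\varepsilon$ to $\rho$ is stationary along $\{\tau=2\varepsilon\}$. Consequently $v_\varepsilon\simeq g\Phi_\varepsilon\simeq g$.

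By (6), $|Dv_\varepsilon|\le C/\varepsilon$. Also $v_\varepsilon=f$ on $\{\tau\ge3\varepsilon\}$. Smooth $v_\varepsilon$, keeping it unchanged on $\{\tau\ge4\varepsilon\}$. Since $\dim L\le n-k$, we obtain
$$I(v_\varepsilon)=I(g),\qquad |Dv_\varepsilon-Df|\le C_1/\varepsilon,\qquad |\{v_\varepsilon\ne f\}|\le C_1\varepsilon^k.$$
Thus $v_\varepsilon\to f$ in $L^1$. For $a>0$ and $\varepsilon=C_1/(at)$ with $t$ large,
$$\int_MP\big(|Dv_\varepsilon-Df|/a\big)\le C_1\Big(\frac{C_1}{a}\Big)^k\frac{P(t)}{t^k}.\tag{7}$$

If $(A_k)$ fails, then for each $a>0$ the right side is at most $1$ for arbitrarily large $t$. Hence a sequence of the maps $v_\varepsilon$ converges to $f$ in $W^{1,P}$. This proves that $(A_k)$ is necessary in (a) and (b).

If $(C_k)$ fails, then (7) with $a=1$ gives a sequence $v_{\varepsilon_j}$, with $\varepsilon_j\to0$, that is bounded in $W^{1,P}$. Alternating it with $f$ shows that $I$ is not weakly continuous. This proves necessity in (c).

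### A path with moving singularities

Suppose that $k<n$ and $(B_k)$ fails. We join $f$ to $g$ by a continuous path in $W^{1,P}(M,N)$. This rules out a continuous extension of $I$.

Take $Y=M\times[-1,2]$, with the interval subdivided at the integers, and
$$A=M\times([-1,0]\cup[1,2])\ \cup\ M^{k-1}\times[0,1].$$
The cells not contained in $A$ are $\sigma\times[0,1]$ with $\dim\sigma\ge k$. Hence $\dim L\le n-k$. Choose the barycentres of these cells to have pairwise distinct time coordinates.

Define $F_0:A\to N$ to be $f$ for $t\le0$, $g$ for $t\ge1$, and their common value on $M^{k-1}\times[0,1]$. Smoothing $F_0\circ\rho$ gives a smooth map $F$ on $(M\times(-1,2))\setminus L$ with
$$|DF|\le C/\operatorname{dist}(\cdot,L),\qquad F(\cdot,-\tfrac12)=f,\qquad F(\cdot,\tfrac32)=g.$$

Time is a nonconstant affine function on each simplex of $L$ of dimension $d\ge1$. The part of such a simplex in a time interval of length $2r$ is therefore covered by $Cr^{1-d}$ balls of radius $r$, for $r\le1$. A vertex needs one ball. Since $n-k-1\ge0$, the set
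$$\{x\in M:\operatorname{dist}((x,t),L)<r\}$$
is covered by $Cr^{-(n-k-1)}$ balls of radius $2r$, uniformly in $t$.

Put $u^t=F(\cdot,t)$. This map is smooth outside a closed set of zero $(n-1)$-dimensional Hausdorff measure, and
$$|\{|Du^t|>\lambda\}|\le C\min(1,\lambda^{-k-1}).\tag{8}$$
Its gradient is thus integrable and its singular set is removable, so $u^t\in W^{1,1}$. The failure of $(B_k)$ gives, by Fubini's theorem,
$$\int_0^\infty\min(1,\lambda^{-k-1})P'(\lambda)\,d\lambda<\infty.\tag{9}$$
Hence $u^t\in W^{1,P}$.

If $t_j\to t$, then $u^{t_j}\to u^t$ and $Du^{t_j}\to Du^t$ almost everywhere. For every $a>0$,
$$\int_MP\big(|Du^{t_j}-Du^t|/a\big)=\int_0^\infty|\{|Du^{t_j}-Du^t|>a\lambda\}|\,P'(\lambda)\,d\lambda\longrightarrow0$$
by (8), (9) and dominated convergence. The path is therefore continuous, and Theorem 4 is proved. ∎

## 4. The level of the degree

Let $\kappa(M,N)$ be the level of $\deg:[M,N]\to\mathbb Z$.

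**Proposition 7.** *For $k\ge1$, the equality $p_1^*\omega=p_2^*\omega$ holds on $Z_k$ if and only if $\kappa(M,N)\le k$ for every $M$. Consequently*
$$\kappa(N)=\max_M\kappa(M,N)\le n.$$

*Proof.* We first note that
$$f\sim_kg\iff q_kf\simeq q_kg.\tag{10}$$
Indeed, a homotopy between $q_kf$ and $q_kg$ over $M^k$ extends over all higher cells, because $\pi_i(N_k)=0$ for $i>k$. Conversely, $q_k$ is $(k+1)$-connected, so $[M^k,N]\to[M^k,N_k]$ is bijective.

The pairs $f\sim_kg$ are therefore exactly the pairs $(p_1h,p_2h)$ with $h:M\to Z_k$. For such a pair,
$$\deg f-\deg g=\langle p_1^*\omega-p_2^*\omega,\ h_*[M]\rangle.$$
By Thom's theorem [T], the classes $h_*[M]$, with $M$ closed, connected, oriented and smooth, span $H_n(Z_k;\mathbb Q)$. This proves the equivalence. The formula follows because $\kappa(N,N)\ge1$. ∎

**Proof of Theorem 1.** For necessity, apply Theorem 4 to a manifold $M$ attaining the maximum. For sufficiency, observe that $(A_\kappa)$ implies $(A_k)$, $(B_k)$ and $(C_k)$ for all $1\le k<\kappa$. Thus Theorem 4 applies to every $M$ of positive level. At level zero the degree is constant. ∎

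**Examples.** If $f\sim_kg$, then $f^*=g^*$ on $H^j(N;\mathbb Q)$ for $j\le k$, because $H^j(M;\mathbb Q)\to H^j(M^k;\mathbb Q)$ is injective. Hence $\kappa(N)\le k$ if $\omega$ is a product of classes of degree at most $k$.

On $S^k\times T^{n-k}$, the identity is $(k-1)$-homotopic to $\mathrm{const}\times\mathrm{id}$. On $\mathbb{CP}^m$, the identity is $1$-homotopic to a constant. Therefore
$$\kappa(S^k\times T^{n-k})=k,\qquad\kappa(\mathbb{CP}^m)=2.$$

## 5. Proof of Theorem 2

### Part (a)

If $f\sim_kg$, then (10) gives $(\deg f-\deg g)\,q_{k*}[N]=0$. This proves the first assertion.

Now suppose that $n\le2k+2$ and $q_{k*}[N]=0$. Let $Q$ be the double mapping cylinder of
$$N\xleftarrow{p_1}Z_k\xrightarrow{p_2}N.$$
The paths defining $Z_k$ give a map $Q\to N_k$ that restricts to $q_k$ on both ends. By the join theorem [Ma], its homotopy fibre is the join $F*F$, where $F$ is the homotopy fibre of $q_k$.

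Since $F$ is $k$-connected, $F*F$ is $(2k+2)$-connected. Thus $H_n(Q;\mathbb Q)\to H_n(N_k;\mathbb Q)$ is an isomorphism. In particular, the fundamental class of the first end vanishes in $Q$.

The Mayer–Vietoris sequence now gives $z\in H_n(Z_k;\mathbb Q)$ with $p_{1*}z=[N]$ and $p_{2*}z=0$. Hence $p_1^*\omega\ne p_2^*\omega$, and $\kappa(N)>k$ by Proposition 7. ∎

### Part (b)

Put $n=2k+3$ and let $T$ be the $(k+3)$-torus. We use Sullivan's rational polynomial forms [Su]. Choose closed $1$-forms $x_1,\dots,x_{k+3}$ representing a basis of $H^1(T;\mathbb Z)$, and put
$$a=x_1\cdots x_{k+1}x_{k+2},\qquad b=x_1\cdots x_{k+1}x_{k+3}.$$
Let $E\to T$ be the principal fibration with fibre $K(\mathbb Z^2,k+1)$ classified by $([a],[b])$. By the Hirsch lemma, there are $(k+1)$-forms $v,w$ on $E$ with $dv=a$ and $dw=b$ such that the free graded-commutative algebra
$$\Lambda(x_1,\dots,x_{k+3},v,w)$$
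computes $H^*(E;\mathbb Q)$.

The $n$-form $vb$ is closed because $ab=0$. We claim that it is not exact. The differential lowers word length in $v,w$ by exactly one. For degree reasons, a primitive could therefore be taken to be a rational linear combination of $v^2$, $vw$ and $w^2$. Their differentials are multiples of $av$, $aw\pm vb$ and $bw$, respectively. Since $a$ and $b$ are linearly independent, $vb$ is not in their span.

By Serre's finiteness theorem for the stable homotopy groups of spheres, rational framed bordism equals rational homology. Hence there is a closed stably framed $n$-manifold $N$ and a map $h:N\to E$ with
$$\langle h^*[vb],[N]\rangle\ne0.\tag{11}$$
The space $E$ has the homotopy type of a complex with finite skeleta, and $2(k+1)\le n$. Framed surgery below the middle dimension [Wa, Chapter 1] therefore makes $h$ a $(k+1)$-connected map without changing its bordism class.

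Now $N$ is connected, and the composite $N\to T$ is both its first and its $k$-th Postnikov stage. Since $n>\dim T$, we have $q_{k*}[N]=0$.

Let $f,g:M\to N$ satisfy $f\sim_1g$. By (10) and homotopy lifting, $hf$ and $hg$ are homotopic to maps $f',g':M\to E$ with the same projection $\psi:M\to T$. Then
$$f'^*(vb)-g'^*(vb)=(f'^*v-g'^*v)\,\psi^*b.$$
The first factor is closed. The second is exact, since $\psi^*b=d(f'^*w)$. The product is thus exact, and (11) gives $\deg f=\deg g$. Therefore $\kappa(N)=1$. ∎

### Parts (c) and (d)

**Lemma 8.** *Let $V$ be a local system of rational vector spaces on $N$, possibly of infinite dimension. If $H^j(N;V)\ne0$ and $0<j<n$, then $\kappa(N)\le\max(j,n-j)$.*

*Proof.* Take $0\ne\alpha\in H^j(N;V)$. By Poincaré duality, $\alpha\cap[N]\ne0$. Since
$$H^{n-j}(N;V^*)=\operatorname{Hom}(H_{n-j}(N;V),\mathbb Q),$$
there is $\beta\in H^{n-j}(N;V^*)$ with $\alpha\cup\beta=\omega$ under the evaluation pairing.

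Put $k=\max(j,n-j)$ and suppose $f\sim_kg$. After a homotopy, we may assume $f=g$ on $M^k$. Because $\pi_1(M^k)\to\pi_1(M)$ is onto, the identification $f^*V=g^*V$ over $M^k$ extends over $M$. So does the dual identification.

Restriction to $M^k$ is injective on cohomology with local coefficients in degrees at most $k$. Hence $f^*\alpha=g^*\alpha$ and $f^*\beta=g^*\beta$. It follows that $f^*\omega=g^*\omega$. ∎

Put $\Gamma=\pi_1(N)$. We use the standard facts
$$H^1(\Gamma;V)=H^1(N;V),\qquad H^2(\Gamma;V)\hookrightarrow H^2(N;V),\qquad H^j(N;\mathbb Q\Gamma)\cong H_{n-j}(\widetilde N;\mathbb Q).\tag{12}$$

**Proof of (c).** Suppose $\kappa(N)=n$. By Lemma 8 and (12), $H^1(\Gamma;V)=0$ for every $V$. Thus $\mathbb Q$ is a projective $\mathbb Q\Gamma$-module. A splitting of the augmentation gives a nonzero invariant element of $\mathbb Q\Gamma$, so $\Gamma$ is finite. Lemma 8 and (12) also give $H_j(\widetilde N;\mathbb Q)=0$ for $0<j<n$. Hence $\widetilde N$ is a rational homology sphere.

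Conversely, if $\widetilde N$ is a rational homology sphere, there is a map $S^n\to N$ of nonzero degree [GH, Theorem 2.1]. Precompose it with a degree one map $M\to S^n$ that is constant on $M^{n-1}$. This shows that
$$\kappa(M,N)=n\qquad\text{for every }M.\tag{13}$$
∎

The hypotheses of [GH] imply $(A_{n-1})$, $(B_{n-1})$ and the failure of $(A_n)$. Thus Theorem 4, part (c) and (13) recover their theorem for each fixed $M$.

**Proof of (d).** We show that, for $n\ge3$, the inequality $\kappa(N)\ge n-1$ is equivalent to
$$\Gamma\text{ is virtually free (possibly finite), and }H_j(\widetilde N;\mathbb Q)=0\text{ for }2\le j\le n-2.\tag{14}$$
For finite $\Gamma$, condition (14) says exactly that $\widetilde N$ is a rational homology sphere. So this equivalence and (c) imply (d).

Assume (14). By the rational Hurewicz theorem, $\pi_j(N)\otimes\mathbb Q=0$ for $2\le j\le n-2$. The universal cover of $N_{n-2}$ therefore has torsion homotopy groups and is rationally acyclic. The Cartan–Leray spectral sequence gives
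$$H_n(N_{n-2};\mathbb Q)=H_n(\Gamma;\mathbb Q)=0.$$
Since $n\le2(n-2)+2$, part (a) yields $\kappa(N)>n-2$.

Conversely, assume $\kappa(N)\ge n-1$ and $n\ge4$. Lemma 8 gives $H^j(N;V)=0$ for every $V$ and $2\le j\le n-2$. By (12), the homological condition in (14) holds, and $H^2(\Gamma;V)=0$ for every $V$. Thus $\Gamma$ has rational cohomological dimension at most one. By Dunwoody's theorem [D], a finitely generated group with this property is virtually free.

Finally, let $n=3$ and $\kappa(N)\ge2$. By (a), $q_{1*}[N]=0$. An aspherical prime summand would give a degree one map from $N$ to an aspherical manifold. That map would factor up to homotopy through $N_1$, which is impossible. By the prime decomposition and sphere theorems, every prime summand is therefore $S^1\times S^2$ or has finite fundamental group. Hence $\Gamma$ is a free product of finitely many finite or infinite cyclic groups, and is virtually free. ∎

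## 6. Proof of Theorem 3

Suppose first that $\widetilde N$ is a rational homology sphere. The proof of (13) gives a map of nonzero degree that is $(n-1)$-homotopic to a constant. Apply the concentration construction of Section 3 with $k=n$ and $f$ constant. It gives maps of fixed nonzero degree with $\int|Dv_\varepsilon|^{n-1}=O(\varepsilon)$, so the inequality fails.

Now suppose that $\widetilde N$ is not a rational homology sphere.

**Case 1: some connected finite cover $\widehat N$ is not a rational homology sphere.** By Poincaré duality, there are closed forms $\alpha,\beta$ on $\widehat N$, of degrees $j$ and $n-j$ with $0<j<n$, such that $\int\alpha\wedge\beta=1$.

Pull the cover back by $f$ to obtain $\hat f:\widehat M\to\widehat N$. The cover $\widehat M$ may be disconnected, but it has a fixed number of sheets. Only finitely many such covers of $M$ exist up to isomorphism.

On each of them, closed forms $\xi,\zeta$ of complementary degrees satisfy
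$$\Big|\int\xi\wedge\zeta\Big|\le C\|\xi\|_{L^1}\|\zeta\|_{L^1}.$$
Indeed, both forms may be replaced by their harmonic parts, whose coefficients are integrals against finitely many fixed smooth forms. Since $j,n-j\le n-1$, we obtain
$$|\deg f|=\Big|\int_{\widehat M}\hat f^*\alpha\wedge\hat f^*\beta\Big|\le C\int_M|Df|^j\int_M|Df|^{n-j}\le C\|Df\|_{L^{n-1}}^n.$$

**Case 2: every connected finite cover is a rational homology sphere.** Then $\Gamma$ is infinite. It is not virtually nilpotent, since otherwise a finite cover would have positive first Betti number.

We use Gromov's polynomial growth theorem in the form of [DW]: a finitely generated group whose word balls obey a polynomial bound for infinitely many radii is virtually nilpotent. It follows that the ball of radius $r$ in $\Gamma$ has at least $cr^n$ elements for all $r\ge1$.

By the isoperimetric theorem of Varopoulos and Coulhon–Saloff-Coste ([CS]; see also [K] for the passage to manifolds), this growth bound implies the $n$-dimensional isoperimetric inequality on $\widetilde N$. Equivalently,
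$$\|\varphi\|_{L^{n/(n-1)}(\widetilde N)}\le C|D\varphi|(\widetilde N)\tag{15}$$
for every compactly supported function $\varphi$ of bounded variation.

In the notation of Section 2, put $f_y(x)=f(\pi(x+y))$. This map is homotopic to $f$. By (1) and Fubini's theorem, some $y\in\mathbb B$ satisfies
$$\int_{M^{n-1}}|Df_y|^{n-1}\,d\mathcal H^{n-1}\le C\int_M|Df|^{n-1}.\tag{16}$$

For each $n$-simplex $\sigma$, lift $f_y|_\sigma$ to $h:\sigma\to\widetilde N$. Its signed multiplicity
$$\varphi(z)=\sum_{x\in h^{-1}(z)}\operatorname{sgn}J_h(x)$$
is defined almost everywhere, integrable, integer-valued and compactly supported. For every smooth $(n-1)$-form $\eta$, the area formula and Stokes' theorem give
$$\int_{\widetilde N}\varphi\,d\eta=\int_{\partial\sigma}h^*\eta.$$
Hence $|D\varphi|(\widetilde N)\le C\int_{\partial\sigma}|Df_y|^{n-1}$. Because $\varphi$ is integer-valued, (15) yields
$$\Big|\int_\sigma f_y^*\mathrm{vol}_N\Big|=\Big|\int\varphi\Big|\le\int|\varphi|^{n/(n-1)}\le C\Big(\int_{\partial\sigma}|Df_y|^{n-1}\Big)^{n/(n-1)}.$$
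Summing over $\sigma$ and using (16) proves the inequality.

**Sharpness.** The maps $x\mapsto jx$ of $T^n$ have degree $j^n$ and derivative of size $j$. Thus the outer exponent cannot be lowered.

For $1\le p<n-1$, concentration gives maps $h:S^{n-1}\to S^{n-1}$ of any degree with $\|Dh\|_{L^p}\le1$. The self-maps $\mathrm{id}\times h$ of $S^1\times S^{n-1}$ then show that the degree admits no bound in terms of the $W^{1,p}$ norm. ∎
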